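\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Ne}{\nabla_{\!\eps}}
\newcommand{\Np}{\nabla_{\!\eps}^{\perp}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sch}{\mathscr{S}}
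\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Steady Prandtl Layers over a Moving Boundary:\\ A Short Proof for Non-Shear Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iyer's theorem on the steady Prandtl expansion over a moving wall around a non-shear Euler flow. A test function obtained by integrating along streamlines makes the linearized problem coercive, and the remaining linear estimates follow from a translation and a dilation in the weak formulation. The proof does not need the normal Euler velocity to be small, and it bounds the remainder in $L^\infty$ uniformly in the viscosity.
\end{abstract}

\section{Introduction}

This article concerns the limit $\eps\to0$ in the stationary Navier--Stokes system
\begin{equation}\label{NS}
\mathbf U\cdot\nabla\mathbf U+\nabla P^{NS}=\eps\Delta\mathbf U,\qquad \nabla\cdot\mathbf U=0,\qquad \mathbf U=(U^{NS},V^{NS}),
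\end{equation}
for $(x,Y)\in\Omega=(0,L)\times(0,\infty)$. The wall slides at a constant speed: $\mathbf U|_{Y=0}=(u_b,0)$ with $u_b>0$. Fix a steady Euler flow $[u^0_e,v^0_e,P^0_e]$ with $v^0_e(x,0)=0$. Its slip velocity $u^0_e(x,0)$ need not equal $u_b$, and Prandtl's theory predicts that the two are joined across a layer of thickness $\sqrt\eps$. Guo and Nguyen \cite{GN} proved this for shear flows, and Iyer \cite{I} for non-shear flows with $v^0_e/Y$ small. Our purpose is to prove Iyer's theorem by a much shorter argument.

\subsection*{Boundary Layer Expansions}

Put $\delta=\sqrt\eps$ and $y=Y/\delta$. Euler profiles (subscript $e$) are evaluated at $(x,Y)$, and all other functions at $(x,y)$. The expansion of \cite{I} is
\begin{equation}\label{exp}
\begin{aligned}
U^{NS}&=u_s+\eps^{\frac12+\gamma}u, & u_s&=u^0_e+u^0_p+\delta u^1_e+\delta u^1_p,\\
V^{NS}/\delta&=v_s+\eps^{\frac12+\gamma}v, & v_s&=v^0_e/\delta+v^0_p+v^1_e+\delta v^1_p,\\
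P^{NS}&=P_s+\eps^{\frac12+\gamma}P, & P_s&=P^0_e+\delta P^1_e+\eps P^2_p.
\end{aligned}
\end{equation}
The profiles are constructed in Appendix \ref{app.A} so that $[u_s,v_s]=[u_b,0]$ on the wall. Their data are the inflow values $u^0_{p0},u^1_{p0}$ of the two Prandtl layers, and the values $\phi^1_0,\phi^1_L$ on $x=0,L$ of the stream function of $[u^1_e,v^1_e]$. The remainder is subject to
\begin{equation}\label{BC}
\begin{gathered}{}
[u,v]|_{x=0}=[a_0,b_0],\qquad [u,v]|_{y=0}=[u,v]|_{y\to\infty}=0,\\
(P-2\eps u_x)|_{x=L}=a_L,\qquad (u_y+\eps v_x)|_{x=L}=b_L.
\end{gathered}
\end{equation}
The functions $a_0,b_0,a_L,b_L$ of $y$ are supported in $\{y\ge1\}$ and satisfy
\begin{equation}\label{data}
|\p_y^k\{a_0,\,b_0,\,b_L,\,a_L/\delta\}|\le C_{k,N}\langle y\rangle^{-N}.
\end{equation}

Let $\Sch$ be the class of smooth functions on $\overline\Omega$ all of whose derivatives, including the function itself, decay faster than any power of the second variable. As in \cite{I}, smoothness, decay and compatibility are needed only up to a fixed large order. We write the proofs for all orders to avoid counting derivatives.

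\subsection*{Main Theorem}

With $\|\cdot\|$ and $\|\cdot\|_{x=L}$ denoting the norms of $L^2(dx\,dy)$ and of $L^2(dy)$ on the outflow, the norm of \cite{I} is
\begin{align*}
\|u,v\|_{\X}={}&\|yu_y,\delta yu_x\|+\|v_y,\delta v_x\|+\|yu_{yy},\delta yu_{xy},\eps yu_{xx}\|\\
&+\eps^{\gamma/2}\|u,\delta v\|_{\infty}+\|yu_y,\delta yu_x,\delta u_x\|_{x=L}.
\end{align*}
We say that $[u,v]\in\X$ if this norm is finite and $[u,v]-[a_0-xb_0',b_0]$ is an $H^1$ limit of smooth divergence-free fields that vanish near $x=0$, near $y=0$ and for large $y$.

\begin{theorem}\label{th.main}
Let $0<\gamma\le\frac14$, and let the Euler flow satisfy
\begin{equation}\label{euler}
0<c_0\le u^0_e\le C_0,\qquad v^0_e\in\Sch,\qquad \nabla u^0_e\in\Sch .
\end{equation}
Let $L\le L_0$, where $L_0>0$ depends only on $u_b$, $u^0_{p0}$ and the bounds in \eqref{euler}. Suppose that the profile data are admissible (Definition \ref{def.adm}) and that \eqref{data} holds. Then for all small $\eps$ the system \eqref{NS} has a solution of the form \eqref{exp}--\eqref{BC} with $[u,v]\in\X$ and
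\[
\|u,v\|_{\X}+\|u,\delta v\|_{\infty}\le C,
\]
where $C$ does not depend on $\eps$. If $\gamma<\frac14$, it does not depend on $L$ either.
\end{theorem}

\begin{corollary}
$\|U^{NS}-u^0_e-u^0_p\|_{\infty}+\|V^{NS}-v^0_e\|_{\infty}\le C_L\sqrt\eps$.
\end{corollary}

\begin{remark}
This is \cite[Theorem 1.1]{I} without the hypothesis $\|v^0_e/Y\|_\infty\ll1$ and without the loss of $\eps^{-\gamma/2}$ in $L^\infty$. Admissibility consists of the well-preparedness assumed in \cite{I} and of two conditions used there tacitly: positivity of the inflow Prandtl profile, and compatibility of the Prandtl data at the corner. Both are forced by the profile bounds of \cite[Appendix A]{I}, which assert positivity and smoothness up to the corner. The range of $\gamma$ is the one in which the final estimate of \cite{I} is uniform in $\eps$.
\end{remark}

We now describe the related work. The proof in \cite{I} couples an energy estimate, the positivity estimate of \cite{GN}, and a $y$-weighted estimate for the differentiated system. It also uses a weighted Korn inequality, corner asymptotics and $L^\infty$ bounds for the Stokes system, and a regularized problem solved by the Fredholm alternative. We know of no other proof of this theorem. The harder problem of a motionless wall was treated by Guo and Iyer \cite{GI}, by G\'erard-Varet and Maekawa \cite{GM}, and by Iyer and Masmoudi \cite{IM}. Closest to our method are two papers of Gao and Zhang on that problem. In \cite{GZ1} they introduced the quotient of the stream function by $u_s$, and in \cite{GZ2} they removed the smallness of $v^0_e$ by an additional estimate for a derivative along streamlines. They prescribe the value of a higher-order approximation on both $x=0$ and $x=L$, so their results do not cover the conditions \eqref{BC} or the norm $\X$.

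\subsection*{Overview of Proof}

Write $\bu=(u,\delta v)$, $\bu_s=(u_s,\delta v_s)$, and
\[
\Ne=(\delta\p_x,\p_y),\qquad \Np=(\p_y,-\delta\p_x),\qquad \Delta_\eps=\eps\p_x^2+\p_y^2,\qquad Z=y\p_y .
\]
Define the linearized convection and the residual by
\begin{align*}
\C\bu&=u_s\bu_x+v_s\bu_y+u\,\bu_{sx}+v\,\bu_{sy},\\
\RR&=u_s\bu_{sx}+v_s\bu_{sy}-\Delta_\eps\bu_s+\delta^{-1}\Ne P_s .
\end{align*}
Then \eqref{NS} is equivalent to
\begin{gather}
\C\bu-\Delta_\eps\bu+\delta^{-1}\Ne P=\ff,\qquad u_x+v_y=0,\label{lin}\\
\ff=-\eps^{-\frac12-\gamma}\RR-\eps^{\gamma}\,\bu\cdot\Ne\bu .\label{rhs}
\end{gather}
A solution of \eqref{lin}, \eqref{BC} means a divergence-free $\bu\in H^1$ with the given Dirichlet values, and a $P\in L^2$, such that
\begin{equation}\label{weak.full}
\int\big(\Ne\bu+\Ne\bu^T-\delta^{-1}PI\big):\Ne\bphi+(\C\bu-\ff)\cdot\bphi=\int_{x=L}(\delta b_L\phi_2-a_L\phi_1)
\end{equation}
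for all $\bphi\in H^1$ that vanish on $x=0$ and $y=0$.

We use only the following properties of the smooth functions $u_s,v_s,P_s$:
\begin{gather}
\begin{gathered}
u_{sx}+v_{sy}=0,\qquad v_s|_{y=0}=0,\qquad u_s\ge K^{-1},\\
\langle y\rangle^k|\p_x^j\p_y^k\bu_s|\le K\quad(j+k\le3),
\end{gathered}\label{A}\\
[\RR]\le K_R\,\eps^{3/4},\qquad\text{where }\ [\ff]:=\|\ff\|+\|Z\ff\| .\label{R}
\end{gather}
The remainder will be measured in the norm
\[
\|\bu\|_{\Y}=\sum_{k=0,1}\Big(\|Z^k\bu\|+\|Z^k\Ne\bu\|+\|Z^k\bu\|_{x=L}\Big)+\|\bu_x\|+\delta\|u_x\|_{x=L}+\|\bu\|_\infty .
\]
Since $v_y=-u_x$, it dominates $\|u,v\|_\X$ term by term.

\begin{theorem}\label{th.stab}
Assume \eqref{data}, \eqref{A} and \eqref{R}, and let $0<\gamma\le\frac14$ and $L\le L_0(K)$. For small $\eps$ the problem \eqref{lin}, \eqref{rhs}, \eqref{BC} has a solution $[u,v]\in\X$ with
\[
\|\bu\|_\Y\le C\big(1+K_R\,\eps^{\frac14-\gamma}\big).
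\]
It is the only solution with $\|\bu\|_\infty\le c\,\eps^{-\gamma}$. The constants $C,c>0$ depend only on $K$ and the constants in \eqref{data}.
\end{theorem}

Theorem \ref{th.main} follows from this and from Proposition \ref{prop.prof}, which verifies \eqref{A} and \eqref{R}. In \cite{I} the cut-off of $[u^1_p,v^1_p]$ and some higher-order terms in the profiles are arranged differently; Theorem \ref{th.stab} applies to any arrangement satisfying \eqref{A} and \eqref{R}.

The main step is in Section \ref{sec.en}. Write $\bu=\Np(u_sG)$, with the quotient $G$ of \cite{GZ1}. Up to bounded terms, $\C$ then becomes transport of $\Np G$ along the streamlines of $\bu_s$. We test with
\[
G-L^{-1/2}JG,
\]
where $JG$ is the integral of $G$ along streamlines from the inflow. We have not seen this test function elsewhere. The weight $L-x$ of \cite{GZ1,GZ2} leaves a cross term proportional to $v^0_e$, and $J$ does not. The resulting form is coercive, so the Lax--Milgram theorem gives existence and the energy estimate at once. (Composing the test function with an isomorphism in this way is known as $T$-coercivity \cite{BCZ}.)

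The remaining steps stay within the weak formulation. In Section \ref{sec.pos} we use the multiplier $v/u_s$ of \cite{GN}, with a backward difference in place of $\p_x$. As in Savar\'e's work on mixed problems \cite{Sa}, this gains half a derivative, which yields the $L^\infty$ bound in Section \ref{sec.unif}. In Section \ref{sec.wt} we observe that the weighted norm of \cite{I} is the energy norm of the conormal derivative $Z$, a standard tool in inviscid limits \cite{MR}. The weighted estimate is therefore the energy estimate applied a second time. The idea of closing the positivity estimate against a weighted one is Iyer's. No result of \cite{I,GN,GZ1,GZ2} is used in the proof.

\subsection*{Notation}

We always assume $\delta\le L\le1$. Outside Appendix \ref{app.A}, the constants in $\lesssim$, $O(\cdot)$, $C$ and $c$ depend only on $K$ and on the constants in \eqref{data}. Integrals without a domain are over $\Omega$. Sections \ref{sec.en}--\ref{sec.unif} treat the linear problem \eqref{lin} with $a_0=b_0=a_L=b_L=0$.

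\section{Energy Estimate}\label{sec.en}

Let $H$ be the space of $\psi\in H^2(\Omega)$ that vanish together with their gradient on $x=0$ and on $y=0$. Extended by zero, they belong to $H^2(\{x<L\})$. By translation, cut-off and mollification, the set $\mathcal D$ of smooth functions that vanish near $x=0$, near $y=0$ and for large $y$ is dense in $H$. The fields $\bu=\Np\psi$ with $\psi\in H$ are exactly the divergence-free $H^1$ fields that vanish on $x=0$ and $y=0$; one recovers $\psi=-\int_0^xv$.

Put $S\psi=(\psi_{yy}-\eps\psi_{xx},\,2\delta\psi_{xy})$. For $\bphi=\Np\varphi$, the identity \eqref{weak.full} becomes
\begin{equation}\label{weak}
\B(\psi,\varphi):=\int\C\bu\cdot\Np\varphi+S\psi\cdot S\varphi=\int\ff\cdot\Np\varphi\qquad(\varphi\in H).
\end{equation}
For fixed $\eps$ the form $\B$ is bounded on $H\times H$. The pressure is recovered in Appendix \ref{app.B}.

Korn's inequality \cite{Ni} on a square of side $r$ reads $\|\nabla\bw\|^2\le C\|\nabla\bw+\nabla\bw^T\|^2+Cr^{-2}\|\bw\|^2$. Apply it to $\Np\psi$ in the variables $(x/\delta,y)$, sum over a tiling of the half-plane, and let $r\to\infty$. This gives
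\begin{equation}\label{korn}
\|\Ne^2\psi\|\lesssim\|S\psi\|\qquad(\psi\in H).
\end{equation}
We set $\kappa=L^{-1/2}$ and give $H$ the Hilbert norm
\[
\tn{\psi}^2=\kappa\|\Ne\psi\|^2+\|\Ne^2\psi\|^2+\|\Ne\psi\|_{x=L}^2 ,
\]
with dual norm $\tn{\cdot}_*$. Note that $\|\Ne\psi\|\le\kappa^{-1/2}\tn\psi$.

\begin{lemma}\label{lem.mult}
Let $\rho=u_s$ or $\rho=1/u_s$. If $G\in H^1$ vanishes on $x=0$ and $y=0$, then $\|\Ne(\rho G)\|\lesssim\|\Ne G\|$. If $G\in H$, then
\[
\|S(\rho G)-\rho SG\|\lesssim\|\Ne G\|,\qquad\tn{\rho G}\lesssim\tn G .
\]
\end{lemma}

\begin{proof}
By \eqref{A}, $|\Ne\rho|+|\Ne^2\rho|\lesssim\delta+\langle y\rangle^{-1}$. The claims follow from the Leibniz rule, the Poincar\'e inequalities $\|\delta G\|+\|\delta G\|_{x=L}\lesssim\|\delta G_x\|$, and Hardy's inequality $\|G/y\|_{L^2_y}\le2\|G_y\|_{L^2_y}$ on vertical lines, including $x=L$.
\end{proof}

Introduce the slope of the streamlines, the derivative along them, and the acceleration:
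\[
\sigma=v_s/u_s,\qquad T=\p_x+\sigma\p_y,\qquad \mm=(m_1,m_2)=u_s\bu_{sx}+v_s\bu_{sy}.
\]
Since $v_s=-\int_0^yu_{sx}$, we have $|v_s|\le Ky$. This factor $y$ is absorbed by any $y$-derivative of $\bu_s$, while the $x$-derivatives in $\Ne$ fall on $\delta v_s$. Hence \eqref{A} gives
\begin{equation}\label{coef}
|\sigma|\lesssim y,\qquad|\Ne\sigma|+|\Ne^2\sigma|+|\mm|+|Z\mm|\lesssim1 .
\end{equation}
We also record that $\Np u_s=\bu_{sy}$ and $\p_x(u_s^2)+\p_y(u_s^2\sigma)=m_1$.

\begin{lemma}\label{lem.id}
If $\bu=\Np(u_sG)$ and $\bg=\Np G$, then
\begin{equation}\label{identity}
\C\bu=u_s^2\,T\bg+m_1\bg+\p_y(G\mm).
\end{equation}
For $G\in H$, the last two terms are $O(\|\bg\|)$ in $L^2$.
\end{lemma}

\begin{proof}
We have $\bu=u_s\bg+G\bu_{sy}$, $u=u_sG_y+u_{sy}G$ and $v=-u_sG_x+v_{sy}G$. Therefore
\begin{align*}
u_s\bu_x+v_s\bu_y&=u_s^2T\bg+m_1\bg+(u_sG_x+v_sG_y)\bu_{sy}+G\,(u_s\bu_{sxy}+v_s\bu_{syy}),\\
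u\,\bu_{sx}+v\,\bu_{sy}&=u_sG_y\bu_{sx}-u_sG_x\bu_{sy}+G\,(u_{sy}\bu_{sx}+v_{sy}\bu_{sy}).
\end{align*}
In the sum the terms $\pm u_sG_x\bu_{sy}$ cancel, and the other terms containing $G$ add up to $G_y\mm+G\mm_y$. The bound follows from \eqref{coef} and Hardy's inequality.
\end{proof}

For $G\in\mathcal D$, let $\Gamma=JG$ solve $T\Gamma=G$ with $\Gamma|_{x=0}=0$. Since $|\sigma|\lesssim y$, the height $y$ changes by a bounded factor along each characteristic. Thus $\Gamma\in\mathcal D$.

\begin{lemma}\label{lem.J}
For small $L$, the operator $J$ extends to $H$, and $\tn{\kappa JG}\lesssim\kappa^{-1/2}\tn G$.
\end{lemma}

\begin{proof}
If $W$ has components in $\mathcal D$, then $\frac{d}{dx}\int|W|^2dy=\int(2W\cdot TW+\sigma_y|W|^2)\,dy$. Gr\"onwall's lemma gives
\[
\|W\|\lesssim L\|TW\|,\qquad\|W\|_{x=L}\lesssim\sqrt L\,\|TW\| .
\]
Differentiating $T\Gamma=G$ and using \eqref{coef}, we find
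\begin{equation}\label{comm}
T\Ne\Gamma=\Ne G-\Gamma_y\Ne\sigma,\qquad|T\Ne^2\Gamma|\lesssim|\Ne^2G|+|\Ne^2\Gamma|+|\Ne\Gamma| .
\end{equation}
Take $W=\Ne\Gamma$ and then $W=\Ne^2\Gamma$. For small $L$ the terms in $\Gamma$ are absorbed, and
\begin{gather*}
\|\Ne\Gamma\|\lesssim L\|\Ne G\|,\qquad\|\Ne\Gamma\|_{x=L}\lesssim\sqrt L\,\|\Ne G\|,\\
\|\Ne^2\Gamma\|\lesssim L\big(\|\Ne^2G\|+\|\Ne G\|\big).
\end{gather*}
As $\kappa^2L=1$, it follows that $\tn{\kappa\Gamma}^2\lesssim\|\Ne G\|^2+L\|\Ne^2G\|^2\le\kappa^{-1}\tn G^2$.
\end{proof}

\begin{proposition}[Energy Estimate]\label{prop.en}
Let $L$ be small. For each $\ell\in H^*$ there is a unique $\psi\in H$ with $\B(\psi,\cdot)=\ell$, and $\tn\psi\lesssim\tn\ell_*$. In particular, for $\ff\in L^2$ the problem \eqref{weak} has a unique solution, and $\tn\psi\lesssim\|\ff\|$.
\end{proposition}

\begin{proof}
Let $G\in\mathcal D$, $\bg=\Np G$ and $\Gamma=JG$. We compute $\B(u_sG,G-\kappa\Gamma)$ using \eqref{identity}. Integration by parts gives
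\[
\int u_s^2\,T\bg\cdot\bg=\frac12\int_{x=L}u_s^2|\bg|^2-\frac12\int m_1|\bg|^2 .
\]
Since $T\Np\Gamma=\bg-\Gamma_y\Np\sigma$ by \eqref{comm}, it also gives
\begin{align*}
-\kappa\int u_s^2\,T\bg\cdot\Np\Gamma={}&\kappa\int u_s^2|\bg|^2-\kappa\int_{x=L}u_s^2\,\bg\cdot\Np\Gamma\\
&+\kappa\int\bg\cdot\big(m_1\Np\Gamma-u_s^2\,\Gamma_y\Np\sigma\big).
\end{align*}
The last two integrals are $O(\tn G\,\tn{\kappa\Gamma})$. By Lemmas \ref{lem.id} and \ref{lem.J}, the lower-order terms of \eqref{identity} contribute $O(\|\bg\|\,\tn G)$. By Lemma \ref{lem.mult},
\[
\int S(u_sG)\cdot S(G-\kappa\Gamma)=\int u_s|SG|^2+O\big(\tn G\,(\|\bg\|+\tn{\kappa\Gamma})\big).
\]
Both $\|\bg\|$ and $\tn{\kappa\Gamma}$ are $O(\kappa^{-1/2}\tn G)$. Adding up,
\begin{align*}
\B(u_sG,G-\kappa JG)={}&\kappa\int u_s^2|\bg|^2+\int u_s|SG|^2+\frac12\int_{x=L}u_s^2|\bg|^2\\
&+O\big(\kappa^{-1/2}\tn G^2\big).
\end{align*}
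By \eqref{korn} this is at least $c\tn G^2$ when $L$ is small, and the inequality extends to $G\in H$ by density.

The Lax--Milgram theorem now gives a unique $G\in H$ such that
\[
\B(u_sG,(1-\kappa J)G')=\ell((1-\kappa J)G')\qquad\text{for all }G'\in H,
\]
and $\tn G\lesssim\tn\ell_*$. By Lemmas \ref{lem.mult} and \ref{lem.J}, multiplication by $u_s$ and $1-\kappa J$ are uniformly bounded isomorphisms of $H$. So $\psi=u_sG$ is the required solution.
\end{proof}

\section{Positivity Estimate}\label{sec.pos}

Let $\tau_h\psi(x,y)=\psi(x-h,y)$, where $\psi=0$ for $x<0$, and let $D_h=(1-\tau_h)/h$. Both operators preserve $H$. Note that \eqref{A}, the bound $|v_s|\le Ky$ and Hardy's inequality $\|v/y\|\le2\|u_x\|$ give
\begin{equation}\label{Cbound}
\|\C\bu\|\lesssim\|\bu_x\|+\|Z\bu\|+\|\bu\| .
\end{equation}

\begin{proposition}[Positivity Estimate]\label{prop.pos}
Let $\psi$ solve \eqref{weak}, and suppose that $M:=\|Z\bu\|+\tn\psi+\|\ff\|$ is finite. Then for $0<h\le L$,
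\begin{equation}\label{pos}
\|\bu_x\|^2+\frac1h\int_{x>L-h}|S\psi|^2+\frac1h\|\Ne(\bu-\tau_h\bu)\|^2\lesssim M^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\rho=1/u_s$ and test \eqref{weak} with $\varphi_h=\rho D_h\psi\in H$. Since $\|\Ne D_h\psi\|\le\|\bu_x\|$, Lemma \ref{lem.mult} gives
\[
\|\Ne\varphi_h\|+\|S\varphi_h-\rho D_hS\psi\|\lesssim\|\bu_x\| .
\]
Next, $2S\psi\cdot D_hS\psi=D_h|S\psi|^2+h|D_hS\psi|^2$ pointwise, and
\[
\int\rho\,D_h|S\psi|^2=\frac1h\int_{x>L-h}\rho|S\psi|^2-\int_{x<L-h}\frac{\rho(x+h,y)-\rho(x,y)}{h}\,|S\psi|^2 .
\]
The last integral is $O(M^2)$. Let $Q_h$ be the sum of the last two terms on the left of \eqref{pos}. Applying \eqref{korn} to $\psi-\tau_h\psi$, we obtain
\begin{equation}\label{Qh}
c\,Q_h+\int\C\bu\cdot\Np\varphi_h\le CM\big(M+\|\bu_x\|\big).
\end{equation}

As $h\to0$, $\varphi_h$ converges in $H^1$ to $\beta=\psi_x/u_s$. Since $\bu_{sy}=\Np u_s$, we have $u_s\bu_x+v\bu_{sy}=u_s^2\Np\beta$, and so
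\[
\C\bu=u_s^2\,\Np\beta+v_s\bu_y+u\,\bu_{sx}.
\]
The last two terms are $O(M)$ in $L^2$. Moreover $\|\bu_x\|=\|\Ne(u_s\beta)\|\lesssim\|\Ne\beta\|$ by Lemma \ref{lem.mult}. Dropping $Q_h\ge0$ from \eqref{Qh} and letting $h\to0$, we get $\|\Ne\beta\|^2\lesssim M(M+\|\Ne\beta\|)$. Hence $\|\bu_x\|\lesssim M$. Now \eqref{Cbound} and \eqref{Qh} give $Q_h\lesssim M^2$ for every $h$.
\end{proof}

\section{Weighted Estimates}\label{sec.wt}

\begin{proposition}\label{prop.wt}
Let $\psi$ solve \eqref{weak} with $[\ff]<\infty$. Then $Z\psi\in H$ and
\begin{equation}\label{wt}
\tn{Z\psi}\lesssim\kappa^{-1/2}\big(\|\bu_x\|+\|Z\bu\|\big)+[\ff].
\end{equation}
\end{proposition}

\begin{proof}
The dilation $g^t(x,y)=g(x,e^ty)$ is a bijection of $H$. The form $\B$ is a finite sum of terms $\int b\,\p^\alpha\psi\,\p^{\alpha'}\varphi$. If such a term contains $n$ derivatives in $y$ altogether, a change of variables shows that it equals
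\[
\int e^{(1-n)t}\,b^t\,\p^\alpha\psi^t\,\p^{\alpha'}\varphi^t .
\]
Let $\B^t$ be the form with these new coefficients. Then \eqref{weak} says that
\[
\B^t(\psi^t,\varphi)=\int(f_1^t,\,e^tf_2^t)\cdot\Np\varphi\qquad(\varphi\in H).
\]
For fixed $\eps$, the functions $b,Zb,Z^2b$ are bounded by \eqref{A}, so $t\mapsto\B^t$ is differentiable in operator norm. The right side is differentiable in $H^*$, because $\ff,Z\ff\in L^2$. Since $\B^0=\B$ is invertible, $t\mapsto\psi^t$ is differentiable in $H$ at $t=0$. Its derivative is $Z\psi$, so $Z\psi\in H$ and
\begin{equation}\label{Zeq}
\B(Z\psi,\varphi)=\int\big(Z\ff+(0,f_2)\big)\cdot\Np\varphi-\dot\B(\psi,\varphi),
\end{equation}
where $\dot\B$ has the coefficients $Zb+(1-n)b$.

In $\C\bu$ the coefficients of $\bu_x$, $\bu_y$, $u$, $v$ are respectively $O(1)$, $O(y)$, $O(1)$, $O(1/y)$, and by \eqref{A} so are their images under $Z$. The convective part of $\dot\B$ therefore obeys the bound \eqref{Cbound}. The viscous part is a combination of products of entries of $\Ne^2\psi$ and $\Ne^2\varphi$ with numerical coefficients. Thus
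\[
|\dot\B(\psi,\varphi)|\lesssim\big(\|\bu_x\|+\|Z\bu\|+\|\bu\|\big)\|\Ne\varphi\|+\tn\psi\,\tn\varphi .
\]
Use $\|\Ne\varphi\|\le\kappa^{-1/2}\tn\varphi$ and $\tn\psi\lesssim\|\ff\|$, and apply Proposition \ref{prop.en} to \eqref{Zeq}.
\end{proof}

\subsection{Summary of $L^2$ Estimates}

\begin{corollary}\label{cor.L2}
For small $L$, the solution of \eqref{weak} satisfies
\[
\tn\psi+\tn{Z\psi}+M+\|\bu_x\|+\delta\|u_x\|_{x=L}\lesssim[\ff].
\]
\end{corollary}

\begin{proof}
Since $Z\bu=\Np Z\psi-(u,0)$, we have $M\lesssim\tn{Z\psi}+\|\ff\|<\infty$. By \eqref{pos} and \eqref{wt}, $\tn{Z\psi}\lesssim\kappa^{-1/2}M+[\ff]$. For small $L$ these two inequalities give $M+\tn{Z\psi}\lesssim[\ff]$, and \eqref{pos} bounds $\|\bu_x\|$.

Finally, $\delta yu_x=-Z(\delta v)$ lies in $H^1$, so $u_x$ has a trace on $x=L$. As $2\delta|u_x|\le|S\psi|$, for each $r>0$ we have
\[
\int_r^\infty\eps u_x^2(L,y)\,dy=\lim_{h\to0}\frac1h\int_{L-h}^L\int_r^\infty\eps u_x^2\,dy\,dx\lesssim M^2
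\]
by \eqref{pos}. Let $r\to0$.
\end{proof}

\section{Uniform Estimates}\label{sec.unif}

\begin{lemma}\label{lem.inf}
Under the hypotheses of Proposition \ref{prop.pos}, $\bu$ is continuous on $\overline\Omega$, tends to zero as $y\to\infty$, and satisfies $\|\bu\|_\infty\lesssim M$.
\end{lemma}

\begin{proof}
Let $A_h(x,y)=h^{-1}\int_{x-h}^x\bu(x',y)\,dx'$. For $0<h\le L$,
\[
A_h-A_{2h}=\frac1{2h}\int_{x-h}^x(\bu-\tau_h\bu)\,dx' .
\]
By the Cauchy--Schwarz inequality and \eqref{pos}, for every $x$,
\begin{align*}
\|A_h-A_{2h}\|_{L^2_y}&\le h^{-1/2}\|\bu-\tau_h\bu\|\le h^{1/2}\|\bu_x\|\lesssim h^{1/2}M,\\
\|\p_y(A_h-A_{2h})\|_{L^2_y}&\le h^{-1/2}\|\Ne(\bu-\tau_h\bu)\|\lesssim M .
\end{align*}
The inequality $\sup|g|^2\le2\|g\|_{L^2_y}\|g_y\|_{L^2_y}$ gives $\|A_h-A_{2h}\|_\infty\lesssim h^{1/4}M$. This is summable over $h=2^{-k}L$. Also $A_L=2(A_L-A_{2L})$ in $\Omega$, and $A_h\to\bu$ in $L^2$. So $A_{2^{-k}L}\to\bu$ uniformly, with the stated bound. Each $A_h$ lies in $C([0,L];H^1_y)$, which gives the continuity and the decay.
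\end{proof}

Together with Corollary \ref{cor.L2}, this completes the linear theory.

\begin{corollary}\label{cor.lin}
For $L\le L_0(K)$, the solution $\bu=\Np\psi$ of \eqref{weak}, which we denote by $\mathcal G\ff$, satisfies $\|\mathcal G\ff\|_\Y\lesssim[\ff]$.
\end{corollary}

\section{Nonlinearities}

\begin{lemma}\label{lem.nl}
If $\bu$ is divergence free, then $[\bu\cdot\Ne\bw]\lesssim\|\bu\|_\Y\|\bw\|_\Y$.
\end{lemma}

\begin{proof}
The terms $\bu\cdot\Ne\bw$ and $\bu\cdot Z\Ne\bw$ are estimated by putting $\bu$ in $L^\infty$. Since $v_y=-u_x$, the remaining term satisfies
\[
|Z\bu\cdot\Ne\bw|\le\delta y\big(|\bu_y||\bw_x|+|\bu_x||\bw_y|\big).
\]
By symmetry it is enough to treat the first product. Integrating a derivative in $y$, respectively in $x$, and using $L^{-1}\le\delta^{-1}$, we get
\begin{align*}
\int_0^L\sup_y\,y|\bw_x|^2\,dx&\le\|\bw_x\|^2+2\|\bw_x\|\|Z\bw_x\|\le3\delta^{-1}\|\bw\|_\Y^2,\\
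\sup_x\int_0^\infty y|\bu_y|^2\,dy&\le L^{-1}\|\bu_y\|\|Z\bu\|+2\|\bu_y\|\|Z\bu_x\|\le3\delta^{-1}\|\bu\|_\Y^2 .
\end{align*}
The product of the left sides bounds $\int y^2|\bu_y|^2|\bw_x|^2$.
\end{proof}

\section{Forcing}

We remove all four boundary data at once, using a corrector of width $\eps$ at the outflow.

\begin{lemma}\label{lem.lift}
There are a divergence-free field $\bu_0$ and a pressure $P_0$ that satisfy \eqref{BC} and solve \eqref{lin} with a right side $\ff_0$ such that $\|\bu_0\|_\Y+[\ff_0]\lesssim1$.
\end{lemma}

\begin{proof}
Fix a smooth $\vartheta$ with $\vartheta(s)=s^2/2$ near $0$ and $\vartheta(s)=0$ for $s\ge\frac12$. With $d=a_0'-Lb_0''-b_L$, and with $\vartheta$ evaluated at $(L-x)/\eps$, set
\[
u_0=a_0-xb_0'+\eps d'\vartheta,\qquad v_0=b_0+d\,\vartheta',\qquad P_0=a_L-2\eps b_0' .
\]
Then $u_{0x}+v_{0y}=0$, and the conditions on $x=0$ and $y=0$ hold. On $x=L$ we have $u_{0x}=-b_0'$ and $u_{0y}+\eps v_{0x}=a_0'-Lb_0''-d=b_L$, so \eqref{BC} holds. By \eqref{data}, $\bu_0=(u_0,\delta v_0)$ satisfies
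\begin{align*}
|\p_y^k\bu_0|+|\p_y^kv_0|+\delta^{-1}|\p_y^kP_0|&\lesssim\langle y\rangle^{-N},\\
|\p_y^k\p_x\bu_0|+\eps|\p_y^k\p_x^2\bu_0|&\lesssim\big(1+\delta^{-1}\mathbf 1_{x>L-\eps}\big)\langle y\rangle^{-N}.
\end{align*}
The function $\delta^{-1}\mathbf 1_{x>L-\eps}$ has norm $1$ in $L^2(0,L)$. With \eqref{A} and $|v_s|\le Ky$, this gives the bounds for $\bu_0$ and for $\ff_0=\C\bu_0-\Delta_\eps\bu_0+\delta^{-1}\Ne P_0$.
\end{proof}

\appendix

\section{Construction of Profiles}\label{app.A}

In this appendix $\nabla$ and $\Delta$ act in $(x,Y)$, and $u_\infty(x)=u^0_e(x,0)$.

\subsection{Specification of the Layers}

The leading Prandtl layer is determined by $\bar u=u_\infty+u^0_p$ and $\bar v=-\int_0^y\bar u_x$, which solve
\begin{equation}\label{pr0}
\bar u\bar u_x+\bar v\bar u_y-\bar u_{yy}=u_\infty u_\infty',\qquad\bar u|_{y=0}=u_b,\qquad u^0_p|_{x=0}=u^0_{p0}.
\end{equation}
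We put $v^0_p=\int_y^\infty u^0_{px}$.

Let $\phi^0=\int_0^Yu^0_e$. Its level sets are graphs over $[0,L]$, and the vorticity is constant on each of them. Hence $-\Delta\phi^0=f_e(\phi^0)$ for a smooth $f_e$, and $f_e'(\phi^0)=-\Delta u^0_e/u^0_e\in\Sch$. The Euler corrector is $[u^1_e,v^1_e]=[\phi^1_Y,-\phi^1_x]$, where
\begin{equation}\label{eu1}
\begin{gathered}
-\Delta\phi^1=f_e'(\phi^0)\phi^1,\qquad\phi^1|_{x=0}=\phi^1_0,\qquad\phi^1|_{x=L}=\phi^1_L,\\
\phi^1(x,0)=\phi^1_0(0)+\int_0^xv^0_p(x',0)\,dx' .
\end{gathered}
\end{equation}
For $\bw=(\phi_Y,-\phi_x)$ one has $\bw\cdot\nabla\bw=\frac12\nabla|\nabla\phi|^2-\Delta\phi\,\nabla\phi$. Linearizing this identity shows that $[u^1_e,v^1_e]$ solves the linearized Euler equations with $P^1_e=-\nabla\phi^0\cdot\nabla\phi^1-f_e(\phi^0)\phi^1$.

Let $A=u^1_e(x,0)+yu^0_{eY}(x,0)$ and $B=-\int_0^yA_x$. Before it is cut off, the second Prandtl layer $\tilde u$ solves
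\begin{equation}\label{pr1}
\begin{gathered}
\mathcal P\tilde u:=\bar u\tilde u_x+\bar u_x\tilde u+\bar v\tilde u_y-\bar u_y\int_0^y\tilde u_x-\tilde u_{yy}=F_1,\\
F_1=-\big(Au^0_{px}+Bu^0_{py}+A_xu^0_p+A_yv^0_p\big),\\
\tilde u|_{y=0}=-u^1_e(x,0),\qquad\tilde u|_{x=0}=u^1_{p0}.
\end{gathered}
\end{equation}
Put $\tilde v=\int_y^\infty\tilde u_x$. Fix a smooth, compactly supported $\chi$ that equals $1$ near $0$, and set
\begin{equation}\label{cut}
\begin{gathered}
\phi^2=\chi(Y)\int_0^x\tilde v(x',0)\,dx',\qquad[u^2_e,v^2_e]=[\phi^2_Y,-\phi^2_x],\\
u^1_p=\tilde u+\delta u^2_e,\qquad v^1_p=\tilde v+v^2_e .
\end{gathered}
\end{equation}
Then $u^1_p|_{x=0}=u^1_{p0}$, the pair $[u_s,v_s]$ is divergence free, and it equals $[u_b,0]$ on the wall.

\begin{definition}\label{def.adm}
The data $u^0_{p0},u^1_{p0},\phi^1_0,\phi^1_L$ are \emph{admissible} if they are smooth and rapidly decaying, $u_\infty(0)+u^0_{p0}>0$, and the following corner conditions hold.
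\begin{enumerate}
\item In \eqref{pr0} and \eqref{pr1}, the $x$-derivatives at $(0,0)$ computed from the equation and the inflow datum agree with those of the wall datum.
\item In \eqref{eu1}, the even $Y$-derivatives at $(0,0)$ and $(L,0)$ computed from the equation and the wall datum agree with those of $\phi^1_0$ and $\phi^1_L$. That is, with $g=-f_e'(\phi^0)\phi^1$,
\begin{equation}\label{WP}
\p_Y^{2k}\phi^1=(-\p_x^2)^k\phi^1+\sum_{j=0}^{k-1}(-\p_x^2)^j\p_Y^{2k-2-2j}g\qquad(k\ge0)
\end{equation}
at both corners, the first two terms being read from the boundary data.
\end{enumerate}
\end{definition}

Condition 2 is the well-preparedness of \cite{I}. It is recursive: the conditions of order below $2k$ provide the derivatives of $g$ that appear at order $2k$.

\subsection{Construction of Layers}

We use two classical results.

\smallskip\noindent
\textbf{(P)} \cite[Ch.~IV, \S5; Ch.~V, \S\S6, 8]{LSU}. Let $a(x,\eta,q)\ge c>0$, $b(x,\eta)$ and $F(x,\eta)$ be bounded together with all their derivatives. Prescribe data with the same property on $x=0$ and $\eta=0$, compatible at the corner. Then
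\[
q_x=a\,q_{\eta\eta}+bq+F\qquad\text{in }[0,L]\times[0,\infty)
\]
has a unique solution that is bounded together with all its derivatives. The bounds are uniform for $L\le1$.

\smallskip\noindent
\textbf{(E)} \cite{V,HK}. Let $\phi$ be a continuous solution of $\Delta\phi=g$ in a rectangle, with Dirichlet data smooth on each side. Suppose that $g\in C^{2k-2,\alpha}$, where $k\ge1$ and $0<\alpha<1$, and that the conditions \eqref{WP} of orders $0,2,\dots,2k$ hold at the corners. Then $\phi\in C^{2k,\alpha}$ up to the boundary.

\smallskip
In (P), if $F$ and the datum on $x=0$ decay rapidly with all their derivatives, then $q\in\Sch$. Indeed, the maximum principle gives $|q|\le C_Ne^{C_Nx}(1+\eta)^{-N}$, and local Schauder estimates \cite[Ch.~IV, \S10]{LSU} transfer this decay to the derivatives.

\begin{lemma}\label{lem.layers}
For small $L$ and admissible data, the problems \eqref{pr0}, \eqref{eu1} and \eqref{pr1} have solutions $u^0_p,\phi^1,\tilde u\in\Sch$. The bounds on $u^0_p$, and a positive lower bound for $\bar u$, are independent of $L$.
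\end{lemma}

\begin{proof}
\emph{Step 1: the leading Prandtl layer.} Following \cite{OS}, we use the von Mises variable $\eta=\int_0^y\bar u$. In the coordinates $(x,\eta)$, the operators $D=\bar u\p_x+\bar v\p_y$ and $\p_y$ become $\bar u\p_x$ and $\bar u\p_\eta$. For $q=\bar u^2-u_\infty^2$, problem \eqref{pr0} reads
\[
q_x=\sqrt{u_\infty^2+q}\;q_{\eta\eta},\qquad q(x,0)=u_b^2-u_\infty^2(x),
\]
with a rapidly decaying datum on $x=0$. Let $\lambda>0$ and $\Lambda$ be the infimum and supremum of the values of $\bar u^2$ prescribed on $x=0$ and $y=0$. Modify the square root outside $[\lambda/2,2\Lambda]$ so that (P) applies. By the maximum principle,
\[
\lambda-\max u_\infty^2\le q\le\Lambda-\min u_\infty^2 .
\]
For small $L$ the oscillation of $u_\infty^2$ is below $\lambda/2$, so the modification is never used. We return to $(x,y)$ by $y=\int_0^\eta\bar u^{-1}d\eta'$. This change of variables preserves $\Sch$, because $y\simeq\eta$ and its derivatives grow at most linearly. Hence $u^0_p=q/(\bar u+u_\infty)\in\Sch$.

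\emph{Step 2: the Euler corrector.} The boundary data match at the corners, so they are the trace of a function in $\Sch$. After subtracting it, we must solve $(-\Delta-f_e'(\phi^0))\phi=F\in\Sch$ in $H^1_0$. For small $L$ this is coercive, since $\|\phi\|\le L\|\phi_x\|$. Let $\omega=\min(N+Y,r)^N$, so that $|\omega'|\le\omega$. Testing with $\omega^2\phi$ gives $\|\nabla(\omega\phi)\|^2\le C\|\omega\phi\|^2+\|\omega F\|^2$. Absorbing the first term and letting $r\to\infty$, we get $\langle Y\rangle^N\phi\in L^2$ for every $N$. Local elliptic estimates give smoothness and rapid decay away from the two corners. By odd reflection $\phi\in H^2\subset C^{0,\alpha}$. After a cut-off in $Y$, (E) now gives $\phi^1\in C^{2k,\alpha}$ for all $k$, by induction.

\emph{Step 3: the second Prandtl layer.} We use the linearization of $q/2$ as the unknown. Put $\tilde\psi=\int_0^y\tilde u$ and $\theta=\bar u\tilde u-\bar u_y\tilde\psi=\bar u^2(\tilde\psi/\bar u)_y$. Since $D\bar u_y=\bar u_{yyy}$ by \eqref{pr0}, direct differentiation gives
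\begin{gather*}
D\theta=\bar u\,\mathcal P\tilde u+\bar u\tilde u_{yy}-\bar u_{yyy}\tilde\psi,\\
\bar u\tilde u_{yy}-\bar u_{yyy}\tilde\psi=\theta_{yy}-\frac{\bar u_y}{\bar u}\theta_y+\frac{\bar u_{yy}}{\bar u}\theta .
\end{gather*}
In the coordinates $(x,\eta)$, problem \eqref{pr1} is therefore equivalent to
\[
\theta_x=\bar u\,\theta_{\eta\eta}+\bar u^{-2}\bar u_{yy}\,\theta+F_1,\qquad\theta(x,0)=-u_bu^1_e(x,0),
\]
with a rapidly decaying datum on $x=0$. Here $F_1\in\Sch$, and the change of unknown preserves compatibility. By (P), $\theta\in\Sch$. Thus $\tilde u=\theta/\bar u+\bar u_y\int_0^y\theta\bar u^{-2}\in\Sch$.
\end{proof}

\subsection{The Residual}

\begin{proposition}\label{prop.prof}
Under the hypotheses of Theorem \ref{th.main}, there is a $P^2_p\in\Sch$ such that \eqref{A} and \eqref{R} hold for small $\eps$. The constant $K$ depends only on $u_b$, $u^0_{p0}$ and the bounds in \eqref{euler}, and $K_R$ is independent of $\eps$.
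\end{proposition}

\begin{proof}
Up to terms that are $O(C_L\delta)$ in the norms of \eqref{A}, we have $\bu_s=(u^0_e+u^0_p,\,v^0_e)$. This field satisfies the upper bounds in \eqref{A} uniformly in $L$, because $\delta\langle y\rangle\le\langle Y\rangle$. Choose $y_1$ so that $|u^0_p|\le c_0/2$ for $y\ge y_1$. Then $u^0_e+u^0_p\ge c_0/2$ for $y\ge y_1$, and $u^0_e+u^0_p=\bar u+O(\delta y_1)$ for $y\le y_1$. This proves \eqref{A}.

For \eqref{R}, split $u_s=U_e+u_p$ and $v_s=V_e/\delta+v_p$, where
\[
[U_e,V_e]=\sum_{j=0}^2\delta^j[u^j_e,v^j_e],\qquad[u_p,v_p]=[u^0_p,v^0_p]+\delta[\tilde u,\tilde v].
\]
Let $\RR_e$ be the residual of $[U_e,V_e,P^0_e+\delta P^1_e]$ in \eqref{NS}. Its terms of orders $1$ and $\delta$ vanish by the Euler and linearized Euler equations. So $\RR_e/\eps$ is bounded in $\Sch$ as a function of $(x,Y)$. Since $Z=Y\p_Y$ and $dy=dY/\delta$, we get $[\RR_e]\le C_L\eps\,\delta^{-1/2}=C_L\eps^{3/4}$. The rest of the residual is
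\[
\RR-\RR_e=\big(I_1+\eps P^2_{px},\ \delta(I_2+P^2_{py})\big),
\]
where
\begin{align*}
I_1&=u_su_{px}+v_su_{py}+u_pU_{ex}+\delta v_pU_{eY}-\Delta_\eps u_p,\\
I_2&=u_sv_{px}+v_sv_{py}+u_pV_{ex}/\delta+v_pV_{eY}-\Delta_\eps v_p .
\end{align*}
Substitute $Y=\delta y$, and note that $v^0_e/\delta=y\int_0^1v^0_{eY}(x,t\delta y)\,dt$. Each term of $I_1,I_2$ is then a Prandtl profile in $\Sch$ times a smooth function of $(x,y,\delta)$ whose derivatives grow at most polynomially in $y$. Hence $I_1$ and $I_2$ are smooth functions of $\delta\in[0,1]$ with values in $\Sch$.

Take $P^2_p=\int_y^\infty I_2$, which is bounded in $\Sch$ and cancels the second component. For the first component, expand in $\delta$ at fixed $(x,y)$:
\begin{gather*}
u_s=\bar u+\delta(\tilde u+A)+O(\delta^2),\qquad v_s=\bar v+\delta\Big(B-\int_0^y\tilde u_x\Big)+O(\delta^2),\\
U_{ex}=u_\infty'+\delta A_x+O(\delta^2),\qquad U_{eY}=A_y+O(\delta).
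\end{gather*}
At $\delta=0$ this gives
\[
I_1=\bar u\bar u_x+\bar v\bar u_y-\bar u_{yy}-u_\infty u_\infty'=0,\qquad\p_\delta I_1=\mathcal P\tilde u-F_1=0 .
\]
By Taylor's formula $I_1/\eps$ is bounded in $\Sch$. Therefore $[\RR-\RR_e]\le C_L\eps$.
\end{proof}

\section{Existence and Uniqueness of Remainder}\label{app.B}

\begin{proof}[Proof of Theorem \ref{th.stab}]
\emph{Existence.} The fields $\bw\in\Np H$ with $\|\bw\|_\Y<\infty$ form a Banach space. With $\bu_0,\ff_0$ from Lemma \ref{lem.lift}, define on it
\[
\Phi(\bw)=-\mathcal G\Big(\ff_0+\eps^{-\frac12-\gamma}\RR+\eps^\gamma(\bu_0+\bw)\cdot\Ne(\bu_0+\bw)\Big).
\]
Let $r=1+K_R\eps^{\frac14-\gamma}$. By Corollary \ref{cor.lin} and Lemmas \ref{lem.nl} and \ref{lem.lift},
\begin{align*}
\|\Phi(\bw)\|_\Y&\le Cr+C\eps^\gamma\|\bw\|_\Y^2,\\
\|\Phi(\bw)-\Phi(\bw')\|_\Y&\le C\eps^\gamma\big(1+\|\bw\|_\Y+\|\bw'\|_\Y\big)\|\bw-\bw'\|_\Y .
\end{align*}
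For small $\eps$, $\Phi$ is a contraction of the ball of radius $2Cr$. Let $\bw$ be its fixed point and put $\bu=\bu_0+\bw$. Then $\|\bu\|_\Y\lesssim r$, and $\bu\to0$ as $y\to\infty$ by Lemma \ref{lem.inf}. The field $\bu-(a_0-xb_0',\delta b_0)$ lies in $\Np H$, and $\mathcal D$ is dense in $H$. So $[u,v]\in\X$.

\emph{Pressure.} By construction, \eqref{weak.full} holds for divergence-free $\bphi$. On a rectangle, every $L^2$ function of mean zero is the divergence of an $H^1_0$ field, with a corresponding bound \cite[Section III.3]{Ga}. Apply this on each rectangle $(0,L)\times(n,n+1)$, and correct the mean by a translate of one fixed field that vanishes on three sides and has nonzero flux through $x=L$. It follows that the divergence maps the test fields of \eqref{weak.full} onto $L^2(\Omega)$. By the closed range theorem there is a unique $P\in L^2$ for which \eqref{weak.full} holds.

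\emph{Uniqueness.} Let $\bu,\bu'$ be two solutions bounded by $c\,\eps^{-\gamma}$, and write $\bw=\bu-\bu'=\Np\psi$ with $\psi\in H$. For $\bphi=\Np\varphi$, an integration by parts gives
\begin{align*}
\B(\psi,\varphi)&=-\eps^\gamma\int(\bu\cdot\Ne\bw+\bw\cdot\Ne\bu')\cdot\bphi\\
&=\eps^\gamma\int\Big((\bw\cdot\Ne\bphi)\cdot\bu'-(\bu\cdot\Ne\bw)\cdot\bphi\Big)-\eps^\gamma\delta\int_{x=L}w_1\,\bu'\cdot\bphi .
\end{align*}
The right side is $O(c\,\tn\psi\,\tn\varphi)$. If $c$ is small, Proposition \ref{prop.en} gives $\psi=0$.
\end{proof}

\end{document}
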